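# The sharp triangle inequality for nonlinear resistance forms, and a converse of the series law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puchert and Schmidt proved that the $t$-resistance $\mathcal R_t$ of a nonlinear resistance form satisfies the triangle inequality and is additive over serial circuits. Under the same hypotheses we prove that the derivative $\partial_t\mathcal R_t$ satisfies the triangle inequality. This is strictly stronger, and it gives a complete description of the resistances between three points. When required to persist after resistors are attached, it is equivalent to the contraction axiom, whereas the original inequality is not. We then prove that the $p$-resistance forms of Kajino and Shimizu are exactly the limits of traces of graph $p$-energies. From this we deduce that equality holds in their triangle inequality only for serial circuits.

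## 1. Introduction

Let $X$ be a nonempty set. An *energy* is a convex functional $\mathcal E:\mathbb R^X\to[0,\infty]$ with $\mathcal E(0)=0$ that is lower semicontinuous for pointwise convergence. It is *invariant* if $\mathcal E(f+c)=\mathcal E(f)$ for all constants $c$. It is *Markovian* if
$$\mathcal E(f+Cg)+\mathcal E(f-Cg)\le \mathcal E(f+g)+\mathcal E(f-g)$$
for all $f,g$ and all $1$-Lipschitz $C:\mathbb R\to\mathbb R$ with $C(0)=0$. A *nonlinear resistance form* [PS] is a Markovian energy such that
$$R(x,y)=\sup\{f(x)-f(y):\mathcal E(f)\le1\}<\infty\qquad(x,y\in X).$$
The *$t$-resistance* of an energy is
$$\mathcal R_t(x,y)=\sup_f\{t(f(x)-f(y))-\mathcal E(f)\},\qquad t\ge0.$$
As a function of $t$ it is nonnegative, convex, lower semicontinuous and zero at $0$. Hence
$$\mathcal R_t(x,y)=\int_0^tV_s(x,y)\,ds$$
for a unique nondecreasing, left-continuous function $s\mapsto V_s(x,y)\in[0,\infty]$ on $(0,\infty)$. We call $V_t(x,y)$ the *voltage*. It is the potential difference needed to drive the current $t$ from $x$ to $y$.

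Throughout, $1<p<\infty$ and $q=p/(p-1)$. A functional $\mathcal E:\mathbb R^X\to[0,\infty]$ with domain $\mathcal F=\{\mathcal E<\infty\}$ is a *$p$-resistance form* [KS] if the following hold.

* **(P1)** $\mathcal F$ is a linear space that separates points, $\mathcal E^{1/p}$ is a seminorm on $\mathcal F$ whose kernel is the constants, and $R$ is finite.
* **(P2)** $\mathcal F/\mathbb R1$ is complete.
* **(P3)** Let $0<q_1\le p\le q_2\le\infty$, and let $T:\ell^{q_1}_n\to\ell^{q_2}_m$ be $1$-Lipschitz with $T(0)=0$. Then, for all $\mathbf f=(f_1,\dots,f_n)\in\mathcal F^n$,
$$\big|(\mathcal E(T_j\circ\mathbf f)^{1/p})_j\big|_{q_2}\le\big|(\mathcal E(f_i)^{1/p})_i\big|_{q_1}.$$

For such forms $\mathcal R_t=(p-1)(t/p)^q\rho$, where $\rho=R^q$ is the *$p$-resistance metric* [PS, Theorem 4.6].

A *graph $p$-energy* on a finite set $W$ is a functional $\sum_{\{a,b\}\subset W}c_{ab}|f(a)-f(b)|^p$ with $c_{ab}\ge0$. The *trace* of $\mathcal E$ on $K\subset X$ is $\operatorname{Tr}_K\mathcal E(\varphi)=\inf\{\mathcal E(f):f|_K=\varphi\}$.

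### Previous results

The main theorem of Puchert and Schmidt [PS, Theorem 4.13] states that every nonlinear resistance form satisfies
$$\mathcal R_t(x,z)\le\mathcal R_t(x,y)+\mathcal R_t(y,z).\tag{1}$$
They show that equality holds for two circuits joined in series at $y$ [PS, Theorem 4.17]. They also show that $p$-resistance forms are nonlinear resistance forms [PS, Proposition 5.11].

To my knowledge, (1) is the best result known in this generality. It contains the triangle inequality for $\rho$, proved for graphs in [GG, H, ACFP] and for $p$-resistance forms in [KS].

More is known for graphs. For finite networks with a power law, equality in (1) holds exactly when every path from $x$ to $z$ passes through $y$. This is due to Gvishiani and Gurvich; see [G]. Keller and Münch [KM] treat equality on infinite graphs for $p=2$. Gurvich [G] also remarks that his comparison of currents extends to arbitrary monotone conductance laws. For finite networks of two-terminal resistors, that remark is essentially Theorem 1 below.

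Cao, Gu and Qiu [CGQ] introduced the class $\mathcal Q_p(K)$ of nondegenerate limits of traces of graph $p$-energies on a finite set $K$. Its members are $p$-resistance forms [KS]. Kajino and Shimizu describe (P3) as "arguably the strongest possible" contraction property. I know of no earlier proof of the reverse inclusion for $p\ne2$.

### Results

**Theorem 1 (voltage inequality).** *For every Markovian energy, all $x,y,z\in X$ and all $t>0$,*
$$V_t(x,z)\le V_t(x,y)+V_t(y,z).\tag{2}$$

Integrating (2) gives (1). It also shows that the defect in (1) is nondecreasing in $t$ wherever the resistances are finite.

The improvement is strict. Consider the symmetric family
$$r_t(x,y)=r_t(y,z)=t^2/2,\qquad r_t(x,z)=\max(t^2/2,\,2t-1).$$
It is convex in $t$ and is a metric for each $t>0$. Its derivative violates (2) at $t=3/4$.

The next theorem shows that no further three-point improvement is possible.

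**Theorem 2 (optimality).** *Let $|X|=3$. A family $d_t:X\times X\to[0,\infty]$, $t>0$, is the voltage of a nonlinear resistance form on $X$ if and only if*

1. *each $d_t$ vanishes on the diagonal and satisfies the triangle inequality, and*
2. *each $t\mapsto d_t(x,y)$ is nondecreasing, left-continuous, and finite for small $t$.*

*If all $d_t$ are symmetric, the form can be chosen with $\mathcal E(-f)=\mathcal E(f)$.*

In [PS, Remark 4.14] the Markov property is called minimal for the *proof* of (1). For (2) there is an actual converse. A *resistor* is an even $C^1$ function $w$ with $w(0)=0$ whose derivative is strictly increasing and piecewise linear, with finitely many pieces. An *extension* of $\mathcal E$ is an energy
$$\mathcal E'(f)=\mathcal E(f|_X)+\sum_{i=1}^n w_i(f(a_i)-f(b_i))$$
on a set $X'\supset X$, where $X'\setminus X$ is finite, $a_i,b_i\in X'$, and the $w_i$ are resistors.

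**Theorem 3 (characterization).** *An invariant energy is Markovian if and only if all its extensions satisfy (2). In contrast, there is a non-Markovian invariant energy all of whose extensions satisfy (1).*

Invariance can always be arranged by adding a ground point; see Lemma 7.

For $p$-homogeneous forms, (1) and (2) coincide. For $p$-resistance forms we improve (1) by determining when it is strict. This rests on a structure theorem.

**Theorem 4 (structure).** *If $\mathcal E$ satisfies (P1), the following are equivalent.*

1. *$\mathcal E$ is a $p$-resistance form.*
2. *$\mathcal E$ is lower semicontinuous and satisfies (P3) for $q_1=q_2=p$.*
3. *$\mathcal E$ is lower semicontinuous and, for every finite nonempty $K\subset X$, $\operatorname{Tr}_K\mathcal E$ is a locally uniform limit of traces on $K$ of graph $p$-energies.*

*In particular, the $p$-resistance forms on a finite set $K$ are exactly the members of $\mathcal Q_p(K)$.*

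**Theorem 5 (converse of the series law).** *Let $\mathcal E$ be a $p$-resistance form, and let $x,y,z$ be distinct. Then $\rho(x,z)=\rho(x,y)+\rho(y,z)$ if and only if there is a partition $X\setminus\{y\}=A\sqcup B$ with $x\in A$, $z\in B$ and*
$$\mathcal E(f)=\mathcal E(1_Af)+\mathcal E(1_Bf)\qquad\text{whenever }f(y)=0.\tag{3}$$

No locality, regularity or countability is assumed. Example 10 shows that Theorem 5 fails for general $p$-homogeneous nonlinear resistance forms. For Theorems 4 and 5 I claim novelty only when $p\neq2$.

**Corollary 6.** *Let $\rho$ be a $p$-resistance metric. If $X\setminus\{y\}$ is $\rho$-connected, then $\rho(x,z)<\rho(x,y)+\rho(y,z)$ for all $x,z\ne y$. If $(X,\rho)$ is geodesic, it is an $\mathbb R$-tree.*

## 2. Proof of Theorem 1

We use two results of Puchert and Schmidt, valid for every energy.

**(F1)** [PS, Theorem 4.9, based on [P]]. It suffices to check the Markov inequality for the maps $D_\beta(s)=|s-\beta|-|\beta|$, $\beta\in\mathbb R$.

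**(F2)** [PS, Theorem 3.15]. For finite $K\subset X$ and $\alpha>0$, put
$$\Phi_{\alpha,K}(\varphi)=\inf_f\Big\{\mathcal E(f)+\alpha\sum_{k\in K}(f(k)-\varphi(k))^2\Big\},\qquad\varphi\in\mathbb R^K.$$
Then $\Phi_{\alpha,K}(f|_K)$ increases to $\mathcal E(f)$ as $\alpha$ and $K$ increase.

As in [PS, Remark 3.2], add a point $o$ to $X$ and put $\widehat{\mathcal E}(f)=\mathcal E(f|_X-f(o))$. This is an invariant energy with the same $\mathcal R_t$ on $X\times X$.

**Lemma 7.** *An energy $\mathcal E$ is Markovian if and only if $\widehat{\mathcal E}$ is. An invariant energy is Markovian if and only if it is submodular, that is,*
$$\mathcal E(u\vee v)+\mathcal E(u\wedge v)\le\mathcal E(u)+\mathcal E(v)\qquad\text{for all }u,v.$$

*Proof.* The Markov inequality for $\widehat{\mathcal E}$ with data $f,g,C$ is the Markov inequality for $\mathcal E$ with data $f|_X-f(o)$, $g|_X-g(o)$ and $s\mapsto C(s+g(o))-C(g(o))$. This proves the first claim.

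For the second, put $u=f+g-\beta$ and $v=f-g+\beta$. Then $f+D_\beta g=(u\vee v)-|\beta|$ and $f-D_\beta g=(u\wedge v)+|\beta|$. Now apply (F1). ∎

On finite sets, invariant submodular convex functions are L-convex in the sense of discrete convex analysis. The following argument is a three-function version of the standard proof that their conjugates are supermodular [MS].

*Proof of Theorem 1.* By Lemma 7 we may assume that $\mathcal E$ is invariant and submodular. Let $0\le s\le t$. Let $f,g,h$ have finite energy and vanish at $y$, and let $u_1\ge u_2\ge u_3$ be their pointwise rearrangement. Three applications of submodularity give
$$\mathcal E(u_1)+\mathcal E(u_2)+\mathcal E(u_3)\le\mathcal E(f)+\mathcal E(g)+\mathcal E(h).$$
Also $tf+sg=(t-s)f+s(f+g)\le tu_1+su_2$, and likewise $tf+sh\ge tu_3+su_2$. Therefore
$$\begin{aligned}
&[t(f(x)-f(z))-\mathcal E(f)]+[sg(x)-\mathcal E(g)]+[-sh(z)-\mathcal E(h)]\\
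&\quad\le[tu_1(x)-\mathcal E(u_1)]+[s(u_2(x)-u_2(z))-\mathcal E(u_2)]+[-tu_3(z)-\mathcal E(u_3)].
\end{aligned}$$
All $u_i$ vanish at $y$. Taking suprema gives
$$\mathcal R_t(x,z)+\mathcal R_s(x,y)+\mathcal R_s(y,z)\le\mathcal R_t(x,y)+\mathcal R_s(x,z)+\mathcal R_t(y,z).\tag{4}$$
We may assume that the right side of (2) is finite. Then all terms of (4) are finite; for $\mathcal R_t(x,z)$ use the case $s=0$. So (4) says
$$\int_s^tV_r(x,z)\,dr\le\int_s^t\big(V_r(x,y)+V_r(y,z)\big)\,dr.$$
Divide by $t-s$ and let $s\uparrow t$. ∎

## 3. Proof of Theorem 2

For any energy, $tR(x,y)\le1+\mathcal R_t(x,y)$. Conversely, if $R(x,y)<\infty$, convexity gives $f(x)-f(y)\le R(x,y)\max(1,\mathcal E(f))$ for $f$ of finite energy. Hence $\mathcal R_t(x,y)\le1$ when $tR(x,y)\le1$. Thus $R(x,y)$ is finite exactly when $V_t(x,y)$ is finite for small $t$. With Theorem 1, this proves necessity.

For sufficiency, define
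$$H_s(f)=\max_{a,b\in X}\{f(a)-f(b)-d_s(a,b)\},\qquad \mathcal E(f)=\int_0^\infty H_s(f)\,ds.\tag{5}$$
Each $H_s$ is nonnegative, continuous, convex, invariant and zero at $0$. By Fatou's lemma, $\mathcal E$ is an invariant energy. It is even if all $d_s$ are symmetric.

**Submodularity.** Fix $s$ and omit it from the notation. Let the pairs $(a,b)$ and $(c,e)$ attain $H(f\vee g)$ and $H(f\wedge g)$, respectively. Put
$$S=H(f\vee g)+H(f\wedge g),$$
$$P(f,g)=f(a)-f(b)-d(a,b)+g(c)-g(e)-d(c,e).$$
Both $P(f,g)$ and $P(g,f)$ are at most $H(f)+H(g)$. By symmetry, assume $f(a)\ge g(a)$.

If $f(e)\ge g(e)$, then $S\le P(f,g)$. Otherwise $a\ne e$ and
$$S=f(a)-(f\vee g)(b)+(f\wedge g)(c)-f(e)-d(a,b)-d(c,e).$$
Since $|X|=3$, two of the four points coincide.

* If $a=b$, then $S\le f(c)-f(e)-d(c,e)\le H(f)$.
* If $c=e$, then $S\le f(a)-f(b)-d(a,b)\le H(f)$.
* If $b=c$, the triangle inequality gives $S\le f(a)-f(e)-d(a,e)\le H(f)$.
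* If $a=c$, then $(f\wedge g)(c)=g(a)$, so $S\le P(g,f)$.
* If $b=e$, then $(f\vee g)(b)=g(e)$, so $S\le P(f,g)$.

Thus every $H_s$ is submodular, and $\mathcal E$ is Markovian by Lemma 7.

**The resistances.** Write $X=\{x,y,z\}$ in any order and fix $t>0$. The bound $\mathcal E(f)\ge\int_0^t(f(x)-f(z)-d_s(x,z))\,ds$ gives
$$\mathcal R_t(x,z)\le\int_0^td_s(x,z)\,ds.$$

For the reverse inequality, fix a finite $D$ with $0\le D\le d_t(x,z)$ and put $m_s=\min(D,d_s(x,z))$. For all $r,s>0$,
$$m_r+m_s\le D+d_{r\wedge s}(x,z)\le D+d_s(x,y)+d_r(y,z).$$
Since also $0\le m_s\le D$, there is $\theta\in[0,D]$ with
$$m_r-d_r(y,z)\le\theta\le D-m_s+d_s(x,y)\qquad\text{for all }r,s>0.$$
Set $f(x)=D$, $f(y)=D-\theta$ and $f(z)=0$. The last display gives $H_s(f)\le D-m_s$, and $D-m_s=0$ for $s\ge t$. Hence
$$\mathcal R_t(x,z)\ge tD-\int_0^t(D-m_s)\,ds=\int_0^tm_s\,ds.$$
Letting $D\uparrow d_t(x,z)$ gives $\mathcal R_t(x,z)=\int_0^td_s(x,z)\,ds$. So $V_t=d_t$, and $R$ is finite by the first paragraph. ∎

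## 4. Proof of Theorem 3

Resistor terms are submodular, because $w$ is convex. So every extension of an invariant Markovian energy is Markovian and satisfies (2).

Now let $\mathcal E$ be invariant and not Markovian. We construct an extension that violates (2).

**Step 1: smoothing.** By Lemma 7 and (F2), some $\Phi=\Phi_{\alpha,K}$ is not submodular. It is a finite invariant energy on $\mathbb R^K$. The function $\Phi-\alpha|\cdot|_2^2$ is an infimum of affine functions, hence concave. Since $\Phi$ is convex, it is $C^1$.

Join each $k\in K$ to a new copy of itself by the resistor $\alpha s^2$. All further resistors will be attached to these copies and to three new points $x,y,z$. Minimizing over the values on $X$ replaces $\mathcal E$ and the joining resistors by $\Phi$. It does not change the resistances between $x,y,z$. We may therefore assume $X=K$ and $\mathcal E=\Phi$.

**Step 2: two potentials.** There exist $b\in K$ and $f\le g$ with $f(b)=g(b)$ and $\partial_b\Phi(f)<\partial_b\Phi(g)$. Otherwise, integrating $\nabla\Phi$ along the parallel segments $[u\wedge v,u]$ and $[v,u\vee v]$ would prove submodularity.

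After perturbing $g$ and adding a common constant to $f$ and $g$, we have
$$0<f(k)<g(k)\ \ (k\ne b),\qquad 0<g(b)<f(b),\qquad \partial_b\Phi(f)<\partial_b\Phi(g).$$

**Step 3: the circuit.** Whenever $0<a_1<a_2$ and $0<i_1<i_2$, there is a resistor with $w'(a_1)=i_1$ and $w'(a_2)=i_2$. Choose resistors $w_k$ such that
$$I_k=\partial_k\Phi(f)+w_k'(f(k)),\qquad J_k=\partial_k\Phi(g)+w_k'(g(k))$$
satisfy $0<I_k<J_k$. For $k\ne b$, take $w_k'(f(k))$ large and $w_k'(g(k))$ much larger. For $k=b$, take $w_b'(g(b))<w_b'(f(b))$ both large, with difference less than $\partial_b\Phi(g)-\partial_b\Phi(f)$.

Put $s=\sum_kI_k$ and $t=\sum_kJ_k$, so that $0<s<t$. Fix $M>\max(f\vee g)$ and $1<\zeta<f(b)/g(b)$. Choose resistors $\tilde w_k$ and $w$ with
$$\tilde w_k'(M-f(k))=I_k,\quad \tilde w_k'(2M-g(k))=J_k,\quad w'(1)=s,\quad w'(\zeta)=t.$$
Let $Q(u)=(u(b)-u(z))^2$. For $\varepsilon\ge0$ consider the extension
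$$\mathcal E_\varepsilon(u)=\Phi(u|_K)+\sum_k\big[w_k(u(k)-u(y))+\tilde w_k(u(x)-u(k))\big]+w(u(y)-u(z))+\varepsilon Q(u).$$

Normalize $u(y)=0$. Then $\mathcal E_0$ is strongly convex. The first-order conditions identify the unique maximizers $(u|_K,u(x),u(z))$ in the definition of its resistances:

| pair | current $s$ | current $t$ |
|---|---|---|
| $(x,y)$ | $(f,M,0)$ | $(g,2M,0)$ |
| $(y,z)$ | $(0,0,-1)$ | $(0,0,-\zeta)$ |
| $(x,z)$ | $(f,M,-1)$ | $(g,2M,-\zeta)$ |

In any one of these six problems, let $\mathcal R^\varepsilon$ be the value and $u_\varepsilon$ the maximizer for $\mathcal E_\varepsilon$. Then
$$\mathcal R^0-\varepsilon Q(u_0)\le\mathcal R^\varepsilon\le\mathcal R^0-\varepsilon Q(u_\varepsilon).$$
Strong convexity gives $u_\varepsilon\to u_0$, so $\mathcal R^\varepsilon=\mathcal R^0-\varepsilon Q(u_0)+o(\varepsilon)$.

Let $\Delta_\varepsilon(r)=\mathcal R^\varepsilon_r(x,y)+\mathcal R^\varepsilon_r(y,z)-\mathcal R^\varepsilon_r(x,z)$. We have $\Delta_0=0$, because the variable $u(z)$ decouples in $\mathcal E_0$. The table now gives
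$$\Delta_\varepsilon(s)=2\varepsilon f(b)+o(\varepsilon),\qquad\Delta_\varepsilon(t)=2\varepsilon\zeta g(b)+o(\varepsilon).$$
Thus $\Delta_\varepsilon(t)<\Delta_\varepsilon(s)$ for small $\varepsilon>0$. Hence (2) fails for $\mathcal E_\varepsilon$ at some current between $s$ and $t$.

**Step 4: inequality (1) does not suffice.** On $\{0,1,2\}$ let
$$\mathcal E(f)=\big[(f(1)-f(0))^2+(f(2)-f(0))^2\big]^2.$$
This invariant energy is not submodular, since $\mathcal E(1_{\{1,2\}})=4$ while $\mathcal E(1_{\{1\}})=\mathcal E(1_{\{2\}})=1$.

Every resistor term $F$ satisfies $F(f)\ge F(f\vee0)+F(f\wedge0)$. This property of nonnegative functionals is preserved by sums and by squaring. So it holds for every extension $\mathcal E'$ of $\mathcal E$. If $f(y)=0$, it follows that
$$t(f(x)-f(z))-\mathcal E'(f)\le[t(f\vee0)(x)-\mathcal E'(f\vee0)]+[-t(f\wedge0)(z)-\mathcal E'(f\wedge0)].\tag{6}$$
Taking suprema gives (1) for $\mathcal E'$. ∎

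## 5. Proof of Theorem 4

Suppose that $\mathcal E$ satisfies (P1) and is lower semicontinuous. We have
$$|f(a)-f(b)|\le R(a,b)\,\mathcal E(f)^{1/p}\qquad(f\in\mathcal F).\tag{7}$$
By Tychonoff's theorem, the sets $\{f:f(o)=c,\ \mathcal E(f)\le M\}$ are compact for every $o\in X$. So the infimum defining a trace is attained whenever it is finite.

For finite $K$, the numbers $\operatorname{Tr}_K\mathcal E(f|_K)$ increase with $K$ and are at most $\mathcal E(f)$. Any choice of extensions of the functions $f|_K$ converges pointwise to $f$. Lower semicontinuity therefore gives
$$\mathcal E(f)=\sup_{K\text{ finite}}\operatorname{Tr}_K\mathcal E(f|_K).\tag{8}$$

**1 ⇒ 2.** Lower semicontinuity is part of [PS, Proposition 5.11].

**3 ⇒ 1.** Consider first a graph $p$-energy with weights $c$. Let $\nabla$ denote differences along edges. Minkowski's inequality, used twice, gives
$$\|\nabla(T\circ\mathbf f)\|_{\ell^{q_2}(\ell^p(c))}\le\|\nabla(T\circ\mathbf f)\|_{\ell^p(c;\ell^{q_2})}\le\|\nabla\mathbf f\|_{\ell^p(c;\ell^{q_1})}\le\|\nabla\mathbf f\|_{\ell^{q_1}(\ell^p(c))}.$$
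This is (P3). It passes to traces, by applying $T$ to minimizing extensions. It then passes to pointwise limits, and by (8) to $\mathcal E$.

For (P2), normalize a Cauchy sequence $(f_n)$ to vanish at one point. By (7) it converges pointwise to some $f$. Then $\mathcal E(f-f_n)\le\liminf_m\mathcal E(f_m-f_n)\to0$.

**2 ⇒ 3.** We use two separation arguments. The first is in the spirit of the duality between expressibility and weighted polymorphisms [CCCJZ]. The second follows Ball's criterion for Lipschitz extension [B]. See [MM] for the related link between vertex sparsifiers and Lipschitz extension.

Fix a finite $K$ and $o\in K$, and let $\Phi=\operatorname{Tr}_K\mathcal E$. The space $\mathcal F$ is closed under $f\mapsto|f|$, contains the constants and separates points. So it restricts onto $\mathbb R^K$, and $\Phi$ is finite. Applying $T$ to minimizing extensions gives
$$\sum_j\Phi(T_j\circ\mathbf f)\le\sum_i\Phi(f_i)\tag{9}$$
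for every $1$-Lipschitz $T:\ell^p_n\to\ell^p_m$ with $T(0)=0$.

Let $\mathcal T$ be the set of traces on $K$ of graph $p$-energies on finite sets $W\supset K$. It is a convex cone, because gluing two graphs along $K$ adds their traces.

Suppose that $\Phi$ is not in the closure of $\mathcal T$ for pointwise convergence on $\mathbb R^K$. By the Hahn–Banach theorem, some finite linear combination of point evaluations is nonpositive on $\mathcal T$ and positive at $\Phi$. By homogeneity we may absorb the absolute values of the coefficients into the arguments. We obtain $f_1,\dots,f_n,g_1,\dots,g_m\in\mathbb R^K$ with
$$\sum_j\Psi(g_j)\le\sum_i\Psi(f_i)\quad\text{for all }\Psi\in\mathcal T,\qquad\qquad\sum_j\Phi(g_j)>\sum_i\Phi(f_i).\tag{10}$$
Adding zero functions and subtracting constants, we may assume that $n,m\ge1$ and that all these functions vanish at $o$. Write $\mathbf f=(f_i)$ and $\mathbf g=(g_j)$. We will construct a $1$-Lipschitz $T:\ell^p_n\to\ell^p_m$ with $T\circ\mathbf f=\mathbf g$.

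Let $P\subset\mathbb R^n$ be a finite set containing $\mathbf f(K)$. Put $W=K\sqcup P$. Define $\pi:W\to\mathbb R^n$ to be $\mathbf f$ on $K$ and the identity on $P$.

Let $\mathcal C$ be the set of vectors $(r_{ab})$, indexed by pairs in $W$, for which there is $\gamma:W\to\mathbb R^m$ with
$$\gamma|_K=\mathbf g,\qquad|\gamma(a)-\gamma(b)|_p^p\le r_{ab}\quad\text{for all }a\neq b.$$
This set is nonempty, convex, and stable under increasing coordinates. It is closed, since $\gamma(o)=0$ and so a bound on $r$ gives a bound on $\gamma$.

Put $r^0_{ab}=|\pi(a)-\pi(b)|_p^p$. If $r^0\notin\mathcal C$, there is a vector $c$ with $\langle c,r^0\rangle<\inf_{\mathcal C}\langle c,\cdot\rangle$. Necessarily $c\ge0$. Let $\Psi\in\mathcal T$ be the trace of the graph $p$-energy on $W$ with weights $c$. The minimization over $\gamma$ separates into its $m$ coordinates, so
$$\langle c,r^0\rangle<\inf_{r\in\mathcal C}\langle c,r\rangle=\sum_j\Psi(g_j)\le\sum_i\Psi(f_i)\le\langle c,r^0\rangle.$$
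The last inequality holds because $\pi$ extends $\mathbf f$. This is a contradiction, so $r^0\in\mathcal C$.

The corresponding $\gamma$ is $1$-Lipschitz on $P$. It maps $\mathbf f(k)\in P$ to $\mathbf g(k)$, since $k$ and $\mathbf f(k)$ have the same image under $\pi$. In particular it maps $0$ to $0$.

Now let $P$ increase to $\mathbb Q^n\cup\mathbf f(K)$, take a diagonal subsequence, and extend the limit by continuity. This gives the required $T$, with $T(0)=0$. Then (9) contradicts (10).

So $\Phi$ lies in the pointwise closure of $\mathcal T$. Choose a sequence in $\mathcal T$ that converges to $\Phi$ on the countable set $\mathbb Q^K$. Finite convex functions that converge on a dense set converge locally uniformly [R, Theorem 10.8]. ∎

## 6. Proof of Theorem 5

On a finite graph, the equality case follows from the strong minimum principle. That principle is qualitative and does not pass to limits by itself. We replace it by an estimate whose constant is independent of the graph. The proof combines the idea of the logarithmic Caccioppoli inequality with Doob's proof of his $L^p$ inequality.

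**Lemma 8.** *Let $\mathcal G$ be the $p$-energy of a finite connected weighted graph, and let $x\ne y$ be vertices. Let $G$ maximize $f(x)-\mathcal G(f)$ subject to $f(y)=0$. Let $u,v$ vanish at $y$, and put*
$$\tau_\lambda=\big((u-v)\wedge\lambda G\big)\vee(-\lambda G).$$
*For all $\Lambda,L>0$ there is $\lambda\in[\Lambda,\Lambda e^L]$ such that*
$$\mathcal G(v+\tau_\lambda)+\mathcal G(u-\tau_\lambda)\le(1+2qL^{-1/p})^p\,\big(\mathcal G(u)+\mathcal G(v)\big).$$

*Proof.* The maximizer is unique, and comparison with $G\vee0$ shows $G\ge0$.

Replace each edge $e$ by a unit interval carrying $c_e$ times Lebesgue measure, and call the total measure $\mu$. Extend $G,u,v$ affinely along the edges. Define $\tau_\lambda$ there by the same formula. For continuous piecewise affine $\varphi$, Jensen's inequality gives $\mathcal G(\varphi)\le\int|\varphi'|^p\,d\mu$. Equality holds if $\varphi$ is affine on each edge.

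Since $G'$ is constant on each edge, the Euler–Lagrange equation gives
$$p\int|G'|^{p-1}\operatorname{sgn}(G')\,\varphi'\,d\mu=\varphi(x)$$
for every continuous piecewise affine $\varphi$ with $\varphi(y)=0$. Put $h=u-v$ and $S_\lambda=\{|h|>\lambda G\}$. Testing with $\varphi=(|h|-\lambda G)\vee0$ yields
$$\lambda\int_{S_\lambda}|G'|^p\,d\mu\le\int_{S_\lambda}|G'|^{p-1}|h'|\,d\mu.\tag{11}$$

Let $d\nu=|G'|^p\,d\mu$. Since $G>0$ $\nu$-almost everywhere, $\theta=|h|/G$ is defined $\nu$-almost everywhere. Multiply (11) by $p\lambda^{p-2}$ and integrate over $0<\lambda<N$. By Fubini's theorem and Hölder's inequality,
$$\int(\theta\wedge N)^p\,d\nu\le q\int_{\{G'\ne0\}}(\theta\wedge N)^{p-1}|G'|^{p-1}|h'|\,d\mu\le q\Big(\int(\theta\wedge N)^p\,d\nu\Big)^{1/q}\mathcal G(h)^{1/p}.$$
Let $N\to\infty$ and put $a(\lambda)=\lambda^p\nu(S_\lambda)$. We get
$$p\int_0^\infty a(\lambda)\frac{d\lambda}{\lambda}=\int\theta^p\,d\nu\le q^p\,\mathcal G(h).$$
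Write $E=\mathcal G(u)+\mathcal G(v)$, so that $\mathcal G(h)\le2^{p-1}E$. Then some $\lambda\in[\Lambda,\Lambda e^L]$ satisfies $2a(\lambda)\le(2q)^pE/L$.

Almost everywhere off $S_\lambda$, the derivative of the pair $(v+\tau_\lambda,u-\tau_\lambda)$ is $(u',v')$. Almost everywhere on $S_\lambda$ it is $(v',u')\pm\lambda(G',-G')$. Its norm in $L^p(\mu;\ell^p_2)$ is therefore at most
$$E^{1/p}+(2a(\lambda))^{1/p}\le(1+2qL^{-1/p})E^{1/p}.$$
Jensen's inequality finishes the proof. ∎

Now let $\mathcal E$ be a $p$-resistance form and fix $y$. By (7) and the compactness noted in Section 5, each $\mathcal R_1(a,b)$ is attained by a function vanishing at $y$. This function is unique, because the Clarkson inequalities [KS, Proposition 1.2(e)] make $\mathcal E$ strictly convex on $\mathcal F/\mathbb R1$. Also $\mathcal R_1(a,b)>0$ for $a\ne b$, since $\mathcal F$ separates points and $p>1$.

**Proposition 9 (strong minimum principle).** *Let $x\neq y$, and let $g$ attain $\mathcal R_1(x,y)$ with $g(y)=0$. Then $g\ge0$, and (3) holds with $A=\{g>0\}$ and $B=\{g=0\}\setminus\{y\}$.*

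*Proof.* Comparison with $g\vee0$ gives $g\ge0$. We claim that, for all $u,v$ vanishing at $y$,
$$\mathcal E(1_Au+1_Bv)+\mathcal E(1_Av+1_Bu)\le\mathcal E(u)+\mathcal E(v).\tag{12}$$
Taking $(u,v)=(f,0)$ and then $(u,v)=(1_Af,1_Bf)$ gives the two inequalities in (3).

Fix a finite $K\ni x,y$ and put $\Phi=\operatorname{Tr}_K\mathcal E$. By Theorem 4 there are graph $p$-energies $\mathcal G_n$ whose traces $\Psi_n$ converge locally uniformly to $\Phi$. By (7), $\Phi$ is positive on nonconstant functions. Homogeneity and invariance then give $\Psi_n\ge\Phi/2$ for large $n$. In particular $K$ lies in one component of the graph, and we discard the other components.

Let $G_n$ be the maximizer of Lemma 8 for $\mathcal G_n$. Then $G_n|_K$ maximizes $\varphi(x)-\Psi_n(\varphi)$ subject to $\varphi(y)=0$. These restrictions are bounded, because $\Phi(G_n|_K)/2\le G_n(x)$. Each cluster point maximizes $\varphi(x)-\Phi(\varphi)$ under the same constraint. Its minimizing extension to $X$ attains $\mathcal R_1(x,y)$, and so equals $g$. Thus $G_n|_K\to g|_K$.

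Choose $\Lambda>0$ with $\Lambda g\ge|u-v|$ on $K\cap A$, and fix $L>0$. Apply Lemma 8 to the $\mathcal G_n$-minimizing extensions of $u|_K$ and $v|_K$. The resulting $\lambda_n$ lie in $[\Lambda,\Lambda e^L]$, so the truncations converge on $K$ to $1_A(u-v)$. Passing to traces and letting $n\to\infty$ gives
$$\Phi\big((1_Au+1_Bv)|_K\big)+\Phi\big((1_Av+1_Bu)|_K\big)\le(1+2qL^{-1/p})^p\big(\Phi(u|_K)+\Phi(v|_K)\big).$$
Let $L\to\infty$, and then let $K$ increase. By (8) we obtain (12). ∎

*Proof of Theorem 5.* Suppose (3) holds. Then the suprema defining $\mathcal R_1$ split into independent suprema over the values on $A$ and on $B$, as in [PS, Theorem 4.17]. Hence
$$\rho(a,b)=\rho(a,y)+\rho(y,b)\qquad(a\in A,\ b\in B).\tag{13}$$

Conversely, suppose that $\mathcal R_1(x,z)=\mathcal R_1(x,y)+\mathcal R_1(y,z)$. Let $h$ attain $\mathcal R_1(x,z)$ with $h(y)=0$. By submodularity, (6) holds for $\mathcal E$ with $f=h$ and $t=1$. Its two brackets are at most $\mathcal R_1(x,y)$ and $\mathcal R_1(y,z)$. So $h\vee0$ attains $\mathcal R_1(x,y)$, and $h\wedge0$ attains $\mathcal R_1(y,z)$.

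Both resistances are positive, which forces $h(x)>0>h(z)$. Apply Proposition 9 to $g=h\vee0$. ∎

*Proof of Corollary 6.* By (13), the sets $A$ and $B$ in Theorem 5 are $\rho$-open. So equality at distinct $x,y,z$ implies that $y$ separates $x$ from $z$. This gives the first claim, the case $x=z$ being trivial.

It also shows that each interior point of a geodesic from $x$ to $z$ lies on every arc from $x$ to $z$. Such an arc contains the geodesic and has the same endpoints, so it equals the geodesic. A geodesic space with unique arcs is an $\mathbb R$-tree. ∎

**Example 10.** On $\{x,y,z\}$ take the metric with $d(x,y)=d(y,z)=1$ and $d(x,z)=2$. Apply (5) with $d_t=t^{q-1}d$. For $\lambda>0$ we have $H_t(\lambda f)=\lambda H_{t\lambda^{1-p}}(f)$. So $\mathcal E$ is an even, $p$-homogeneous nonlinear resistance form, and it satisfies (P1) and (P2). Equality holds in (1) at $(x,y,z)$ for all $t$. However,
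$$\mathcal E(1_{\{x\}})=\mathcal E(1_{\{z\}})=\mathcal E(1_{\{x,z\}})=\int_0^1(1-t^{q-1})\,dt=\frac1p,$$
so (3) fails. Thus, for every $p$, the Markov property cannot replace (P3) in Theorem 5.
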